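\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\hs}{\R^n_+}
\newcommand{\ws}{\R^{n-1}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Po}{\mathcal{P}_\bot}
\newcommand{\FT}{\mathscr{F}}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of maximal regularity for the time-periodic Stokes
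equations in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Celik and Kyed on the time-periodic
Stokes problem in a half-space with prescribed force, divergence and boundary
values. The velocity is obtained by solving one heat equation and correcting the
divergence of the result. The correction is built from Riesz transforms, as in
Ukai's formula. It vanishes on the boundary and changes the momentum equation
only by a gradient.
\end{abstract}

\section{Introduction}

The subject of this note is the Stokes system
\begin{equation}\label{Stokes}
\left\{\begin{aligned}
\pt u-\Delta u+\nabla p&=f &&\text{in }\T\times\hs,\\
\Div u&=g &&\text{in }\T\times\hs,\\
u&=h &&\text{on }\T\times\partial\hs,
\end{aligned}\right.
\end{equation}
where $\hs=\{(x',x_n)\in\R^n: x_n>0\}$ and $n\geq2$. Time runs through
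$\T=\R/\per\Z$, so that the velocity $u$, the pressure $p$ and the data $f,g,h$
all have period $\per>0$.

Time-periodic maximal $L^q$ regularity is due to \textsc{Kyed} \cite{Kyed} in
the whole space, to \textsc{Maekawa} and \textsc{Sauer} \cite{MS} in the
half-space with $h=0$, and to \textsc{Celik} and \textsc{Kyed} \cite{CK} for the
full problem \eqref{Stokes}. The proof in \cite{CK} reduces to $f=0$, $g=0$ and
solves a system of ordinary differential equations in $x_n$. The pressure is
estimated by interpolation between $L^\infty$ and weak $L^1$ bounds, for which a
scale of anisotropic Besov spaces is developed. The theories of the heat
equation and of the steady Stokes problem in $\hs$ are quoted. Periodic
estimates can also be transferred from $\mathcal R$-bounds for resolvent
problems, as shown by \textsc{Eiter}, \textsc{Kyed} and \textsc{Shibata}
\cite{EKS}; the work then lies in proving those bounds.

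We take a more direct route. Let $L\coloneqq\pt-\Delta$. After a suitable
gradient has been removed from $f$, the solution $v$ of $Lv=f$ with boundary
value $h$ has a divergence error $d=\Div v-g$ that satisfies $Ld=0$. We
construct a field $w$ with zero boundary value and $\Div w=d$ whose curl consists
of tangential Riesz transforms of $d$. These commute with $L$. Hence $Lw$ is a
gradient, and $u=v-w$ solves \eqref{Stokes}. The estimate of $w$ uses only the
boundedness of Riesz transforms, and the pressure is read off from the equation.
No interpolation argument and no approximation of the data are needed, and no
result about the Stokes system is quoted.

The closest earlier work is the solution formula of \textsc{Ukai} \cite{Ukai}
for the initial-value problem with $f=0$ and $g=0$. The operators we use are his,
as is the idea of reducing the Stokes system to the heat equation with their
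help; see Remark~\ref{RemUkai}. His formula was extended to nonzero force by
\textsc{Cannone}, \textsc{Planchon} and \textsc{Schonbek} \cite{CPS}, and to
nonzero divergence by \textsc{Danchin} and \textsc{Zhang} \cite{DZ}, who derive
maximal regularity estimates from it. Related representations appear in
\cite{CNO,BG}. What we add is the use of these operators as a right inverse of
the divergence with known curl (Proposition~\ref{PropCorr}). This replaces the
derivation of a solution formula by three identities between symbols, and it
treats $f$, $g$ and $h$ together in their natural spaces. The splitting
introduced next, the use of transference and the duality argument for uniqueness
follow \cite{CK}.

Let $\Ps u\coloneqq\frac1\per\int_0^\per u(t,\cdot)\dd t$ be the
\emph{steady-state} part of $u$ and $\Po u\coloneqq u-\Ps u$ its \emph{purely
oscillatory} part. With the conventions of Section~\ref{SecSpaces}, put
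\begin{align*}
X&\coloneqq W^{1,q}\big(\T;L^q(\hs)\big)\cap L^q\big(\T;W^{2,q}(\hs)\big),\\
Y&\coloneqq W^{1-\frac1{2q},q}\big(\T;L^q(\ws)\big)\cap
   L^q\big(\T;W^{2-\frac1q,q}(\ws)\big),\\
Z&\coloneqq L^q\big(\T;W^{1,q}(\hs)\big)\cap
   W^{1,q}\big(\T;\dot W^{-1,q}(\hs)\big),\\
N&\coloneqq W^{1,q}\big(\T;\dot W^{-\frac1q,q}(\ws)\big).
\end{align*}
The result to be proved is \cite[Theorem 1.1]{CK}:

\begin{thm}[Main Theorem]\label{Main}
Let $1<q<\infty$ and $n\geq 2$. Suppose that $f\in L^q(\T\times\hs)^n$,
$g\in Z$, $h\in Y^n$ and $h_n\in N$. Then \eqref{Stokes} has a solution with
\begin{equation}\label{Class}
\Ps u\in\dot W^{2,q}(\hs)^n,\qquad \Po u\in X^n,\qquad
p\in L^q\big(\T;\dot W^{1,q}(\hs)\big)
\end{equation}
such that, for a constant $C=C(n,q,\per)$,
\begin{align}
\norm{\nabla^2\Ps u}_q+\norm{\nabla\Ps p}_q
&\leq C\big(\norm{\Ps f}_q+\norm{\Ps g}_{W^{1,q}}
  +\norm{\Ps h}_{W^{2-1/q,q}}\big),\label{MainSteady}\\
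\norm{\Po u}_X+\norm{\nabla\Po p}_q
&\leq C\big(\norm{\Po f}_q+\norm{\Po g}_Z+\norm{\Po h}_Y
  +\norm{\Po h_n}_N\big).\label{MainOsc}
\end{align}
For any two solutions in the class \eqref{Class}, the velocities differ by a
steady shear flow $(ax_n,0)$ with $a\in\ws$, and the pressures differ by a
function of time. In particular, $\Po u$ is unique.
\end{thm}

Section~\ref{SecPre} collects standard tools. The substance of the proof is in
Proposition~\ref{PropCorr} and Theorem~\ref{ThmOsc}, which settle the purely
oscillatory problem with a constant independent of $\per$. The steady-state
problem then follows by letting $\per\to\infty$.

\section{Preliminaries}\label{SecPre}

The torus carries the measure $\mathrm dt/\per$, the symbol $\norm{\cdot}_q$
denotes the $L^q$ norm of a function over its domain, and $q'=q/(q-1)$. Constants
denoted by $c$ depend only on $n$ and $q$. Functions may be complex-valued; for
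real data one takes the real part of the solution. Operators in the space
variables are applied for each fixed $t$.

We write $E$ for extension by zero from $\hs$ to $\R^n$, and $b\,\delta$ for the
distribution $\varphi\mapsto\langle b,\varphi(\cdot,0)\rangle$. The divergence
theorem then reads
\begin{equation}\label{Gauss}
\Div Ev=E\Div v+v_n(\cdot,0)\,\delta\qquad\text{for }v\in W^{1,q}(\hs)^n.
\end{equation}
A field $F$ is \emph{curl-free} if $\partial_iF_j=\partial_jF_i$ for all $i,j$.

\subsection{Fourier multipliers}\label{SecMult}

Our convention is that $\partial_j$ has symbol $i\xi_j$. We use the operators
with the symbols
\begin{equation*}
Q:\ \frac{\xi\otimes\xi}{\abs\xi^2},\qquad
R_j:\ \frac{i\xi_j}{\abs{\xi'}}\quad(j<n),\qquad
M_j:\ \frac{i\xi_j}{\abs{\xi'}+i\xi_n}\quad(j\leq n).
\end{equation*}
The entries of $Q$ are, up to sign, products of Riesz transforms of $\R^n$, and
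the $R_j$ are the Riesz transforms of $\ws$. So these operators are bounded on
$L^q(\R^n)$; see \cite[Chapter 5]{Grafakos}.

For $F\in L^q(\R^n)^n$, the field $QF$ is curl-free and $\Div QF=\Div F$. It is
the only such field in $L^q$, because a harmonic function in $L^q(\R^n)$
vanishes. Thus $Q$ annihilates solenoidal fields and fixes curl-free ones. As $Q$
is its own transpose, solenoidal fields in $L^q(\R^n)^n$ are orthogonal to
curl-free fields in $L^{q'}(\R^n)^n$.

Since $R_j$ acts on each hyperplane $\{x_n=\text{const}\}$ separately, it is also
bounded on $L^q(\T\times\hs)$. It commutes with convolutions, so mollification
shows that
\begin{equation}\label{Commute}
AR_j\varphi=R_jA\varphi\qquad\text{if }\varphi,A\varphi\in L^q(\T\times\hs),
\end{equation}
for every differential operator $A$ in $(t,x)$ with constant coefficients.

\begin{lem}\label{LemM}
Each $M_j$ is bounded on $L^q(\R^n)$. If $\varphi\in L^q(\R^n)$ vanishes for
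$x_n<0$, then so does $M_j\varphi$.
\end{lem}

\begin{proof}
The symbol of $M_j$ equals $\xi_j(\xi_n+i\abs{\xi'})/\abs\xi^2$, so
$M_j=Q_{nj}+\sum_{l<n}R_lQ_{lj}$ is bounded. It therefore suffices to prove the
second claim for $\varphi\in C_0^\infty(\hs)$. Since
$(\abs{\xi'}+i\xi_n)^{-1}=\int_0^\infty e^{-\abs{\xi'}s}e^{-i\xi_ns}\dd s$, the
Fourier transform in $x'$ of $M_j\varphi$ is
\[
\int_0^\infty e^{-\abs{\xi'}s}\,\FT_{x'}[\partial_j\varphi](\xi',x_n-s)\dd s,
\]
and this is zero for $x_n<0$.
\end{proof}

For the heat equation we need the multiplier theorem of \textsc{Marcinkiewicz}
\cite[Corollary 6.2.5]{Grafakos} and the transference principle of
\textsc{de Leeuw} \cite[Theorem B.2.1]{EG}. Together they give:

\begin{thm}\label{ThmMult}
Let $m\in C^\infty(\R\times\R^n)$ be such that
$\zeta^\alpha\partial^\alpha m(\zeta)$ is bounded for every multi-index
$\alpha$. Then the restriction of $m$ to $\frac{2\pi}\per\Z\times\R^n$ is a
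Fourier multiplier on $L^q(\T\times\R^n)$.
\end{thm}

\subsection{Function spaces}\label{SecSpaces}

The spaces are those of \cite{CK}. For $k=1,2$, the space $\dot W^{k,q}(\hs)$
consists of the functions with $\nabla^ku\in L^q(\hs)$. They belong to $W^{k,q}$
on every half-ball $D_r\coloneqq\{x\in\hs:\abs x<r\}$. A curl-free field in
$L^q(\hs)^n$ is the gradient of a unique $p\in\dot W^{1,q}(\hs)$ with mean zero
over $D_1$, and we normalize pressures in this way.

The spaces of negative order are the duals
\[
\dot W^{-1,q}(\hs)=\big(\dot W^{1,q'}(\hs)\big)',\qquad
\dot W^{-\frac1q,q}(\ws)=\big(\dot W^{\frac1q,q'}(\ws)\big)'.
\]
As in \cite[Section 2.2]{CK}, test functions for the first of them need not
vanish on the boundary. For $u\in X$ we put
\[
[u]\coloneqq\norm{\pt u}_q+\norm{\nabla^2u}_q.
\]
This is an equivalent norm on $X_\bot\coloneqq\Po X$, because
$\norm u_q\leq\per\norm{\pt u}_q$ when $\Ps u=0$.

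We quote two classical facts about traces of scalar functions.
\begin{itemize}
\item[(T1)] The trace on $\{x_n=0\}$ maps $X$ onto $Y$ and has a bounded linear
right inverse $J$. See \cite[Section 2.4]{KS2} for the periodic setting.
\item[(T2)] Gagliardo's inequality
$\norm{\varphi(\cdot,0)}_{\dot W^{1/q,q'}}\leq
c\norm{\nabla\varphi}_{L^{q'}(\hs)}$ holds for all
$\varphi\in C_0^\infty(\R^n)$. See \cite[Section II.10]{Galdi}.
\end{itemize}
The hypotheses of negative order enter only through the next lemma.

\begin{lem}\label{LemB}
There is a bounded linear operator
\[
B\colon\dot W^{-1,q}(\hs)\times\dot W^{-\frac1q,q}(\ws)\to L^q(\R^n)^n
\quad\text{with}\quad\Div B(g,b)=Eg+b\,\delta.
\]
\end{lem}

\begin{proof}
By (T2), the functional
$\varphi\mapsto\langle g,\varphi|_{\hs}\rangle+\langle b,\varphi(\cdot,0)\rangle$
on $C_0^\infty(\R^n)$ is bounded by $c(\norm g+\norm b)\norm{\nabla\varphi}_{q'}$.
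By the Hahn--Banach theorem it equals $\Div F$ for some $F$ with
$\norm F_q\leq c(\norm g+\norm b)$. Put $B(g,b)\coloneqq QF$. This field is
determined by $\Div F$ and hence depends linearly on $(g,b)$.
\end{proof}

\subsection{The heat equation}

The following lemma is known from \textsc{Kyed} and \textsc{Sauer} \cite{KS1}.
We include the usual proof by reflection.

\begin{lem}\label{LemHeat}
For $f\in\Po L^q(\T\times\hs)$ and $H\in X_\bot$ there is $v\in X_\bot$ with
$Lv=f$, with $v=H$ on $\{x_n=0\}$, and with $[v]\leq c(\norm f_q+[H])$.
\end{lem}

\begin{proof}
Replacing $f$ by $f-LH$, we may assume $H=0$. By the scaling
$(t,x)\mapsto(\lambda^2t,\lambda x)$ we may assume $\per=2\pi$. Extend $f$ to an
odd function of $x_n$. Take $\chi\in C^\infty(\R)$ with $\chi=0$ near $0$ and
$\chi(\eta)=1$ for $\abs\eta\geq1$, and let
$m(\eta,\xi)\coloneqq\chi(\eta)/(i\eta+\abs\xi^2)$. Each of $m$, $\eta m$ and
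$\xi_j\xi_lm$ is the product of $\chi(\eta)/\eta$ or $\chi(\eta)$ with a function
that is smooth off the origin and invariant under
$(\eta,\xi)\mapsto(\lambda^2\eta,\lambda\xi)$. So Theorem~\ref{ThmMult} applies
to all of them, and $v\coloneqq\FT^{-1}[m\FT f]$ satisfies
$\norm v_q+[v]\leq c\norm f_q$ on $\T\times\R^n$. Moreover $\Ps v=0$ and
$Lv=\Po f=f$. As $m$ is even in $\xi_n$, the function $v$ is odd in $x_n$ and has
trace zero.
\end{proof}

\section{Proof of Main Theorem}

The projections $\Ps$ and $\Po$ commute with all operations in \eqref{Stokes}.
We may therefore treat purely oscillatory data and time-independent data
separately. The first step is the correction of the divergence.

\begin{prop}\label{PropCorr}
Let $d\in L^q(\T;W^{1,q}(\hs))$, and suppose that $Ed=\Div F$ for some
$F\in\Po W^{1,q}(\T;L^q(\R^n))^n$. Then there is $w\in X_\bot^n$ with
\[
\Div w=d,\qquad w=0\ \text{ on }\{x_n=0\},\qquad
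[w]\leq c\big(\norm{\pt F}_q+\norm{\nabla d}_q\big),
\]
and with the following property: if $Ld=0$ in the sense of distributions on
$\T\times\hs$, then $Lw$ is curl-free there.
\end{prop}

\begin{proof}
On $\T\times\R^n$ define
\begin{equation}\label{DefW}
z\coloneqq\sum_{l=1}^nM_lF_l,\qquad w\coloneqq(-R_1z,\dots,-R_{n-1}z,\,z).
\end{equation}
These functions are purely oscillatory, and
$\norm{\pt z}_q\leq c\norm{\pt F}_q$. The operators $\partial_jM_l$ and
$M_j\partial_l$ have the same symbol. Applying them to mollifications of $F$ and
passing to the limit, we get
\begin{equation}\label{GradZ}
\partial_jz=M_j\Div F=M_jEd\qquad(j\leq n).
\end{equation}
So $z(t)$ and $w(t)$ belong to $W^{1,q}(\R^n)$ for almost every $t$. By
Lemma~\ref{LemM}, $z(t)$ is constant on $\{x_n<0\}$, and the constant is zero
since $z(t)\in L^q$. Hence $w$ vanishes for $x_n<0$, and its trace is zero.

For $i,j<n$, a comparison of symbols gives
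\[
M_n-\sum_{l<n}R_lM_l=I,\qquad M_j+R_jM_n=R_j,\qquad R_iM_j=R_jM_i.
\]
By \eqref{GradZ}, these identities say that in $\T\times\hs$
\begin{equation}\label{DivCurl}
\Div w=d,\qquad \partial_jw_n-\partial_nw_j=R_jd,\qquad
\partial_iw_j-\partial_jw_i=0.
\end{equation}
If $Ld=0$, then $LR_jd=0$ by \eqref{Commute}, and so $Lw$ is curl-free.

It remains to bound the second derivatives in $\T\times\hs$. Differentiating
\eqref{GradZ} in a tangential direction and $\Div w=d$ in the normal direction,
we find
\[
\partial_i\partial_jz=M_jE\partial_id\quad(i<n,\ j\leq n),\qquad
\partial_n^2z=\partial_nd+\sum_{l<n}R_l\partial_l\partial_nz.
\]
Thus $\norm{\nabla^2z}_{L^q(\T\times\hs)}\leq c\norm{\nabla d}_q$. By
\eqref{Commute}, the bounds for $z$ pass to the restriction of $w$ to
$\T\times\hs$.
\end{proof}

We now solve the purely oscillatory problem. We describe the data by functions
\begin{equation}\label{Data}
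\begin{gathered}
f\in L^q(\T\times\hs)^n,\quad g\in L^q\big(\T;W^{1,q}(\hs)\big),\quad
H\in X^n,\quad G\in W^{1,q}\big(\T;L^q(\R^n)\big)^n\\
\text{with}\qquad h=H|_{x_n=0}\qquad\text{and}\qquad\Div G=Eg+h_n\delta.
\end{gathered}
\end{equation}
In the situation of Theorem~\ref{Main}, the fields $H$ and $G$ are supplied by
(T1) and Lemma~\ref{LemB}.

\begin{thm}\label{ThmOsc}
Let $f,g,H,G$ be purely oscillatory and satisfy \eqref{Data}. Then
\eqref{Stokes} has a solution $u\in X_\bot^n$,
$p\in\Po L^q(\T;\dot W^{1,q}(\hs))$ with
\begin{equation}\label{OscEst}
[u]+\norm{\nabla p}_q\leq
c\big(\norm f_q+\norm{\nabla g}_q+\norm{\pt G}_q+[H]\big),
\end{equation}
where $c=c(n,q)$. Within this class, $u$ and $\nabla p$ are unique.
\end{thm}

\begin{proof}
Let $K$ be the sum in parentheses in \eqref{OscEst}. Let $\Phi$ be the
restriction to $\T\times\hs$ of
\[
Q\big(Ef+E\nabla g-\pt G\big).
\]
It is purely oscillatory and curl-free, and $\norm\Phi_q\leq cK$. Since
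$\Div G=g$ in $\T\times\hs$, we have $\Div(f-\Phi)=Lg$ there.
Lemma~\ref{LemHeat}, applied to each component, gives $v\in X_\bot^n$ with
\[
Lv=f-\Phi,\qquad v=h\ \text{ on }\{x_n=0\},\qquad [v]\leq cK.
\]
The function $d\coloneqq\Div v-g$ satisfies $Ld=0$. By \eqref{Gauss} and
\eqref{Data}, it also satisfies $Ed=\Div(Ev-G)$. Let $w$ be the field that
Proposition~\ref{PropCorr} provides for $F=Ev-G$, and put
\[
u\coloneqq v-w.
\]
Then $\Div u=g$, the trace of $u$ is $h$, and $[u]\leq cK$. The field
$f-Lu=\Phi+Lw$ is curl-free, so it is a gradient $\nabla p$, and
$\norm{\nabla p}_q\leq\norm f_q+c[u]\leq cK$. This proves existence and
\eqref{OscEst}.

Now let $(u,p)$ be a solution with zero data, and let
$\phi\in\Po L^{q'}(\T\times\hs)^n$. The existence part, with exponent $q'$ and
with time reversed, gives a solenoidal field $\psi$ with trace zero and a
pressure $\pi$ such that $-\pt\psi-\Delta\psi+\nabla\pi=\phi$. By \eqref{Gauss},
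$Eu$ and $E\psi$ are solenoidal in $\R^n$. By Section~\ref{SecMult}, they are
orthogonal to the gradients of the even extensions of $\pi$ and $p$,
respectively. Integration by parts over $\T\times\hs$ thus gives
\[
\int u\cdot\phi=\int u\cdot(-\pt\psi-\Delta\psi)=\int Lu\cdot\psi
=-\int\nabla p\cdot\psi=0.
\]
As $\Ps u=0$, it follows that $u=0$, and then $\nabla p=0$.
\end{proof}

\begin{rem}\label{RemUkai}
Let $U$ be the operator with symbol $\abs{\xi'}/(\abs{\xi'}+i\xi_n)$. Then
$M_n=I-U$ and $M_j=UR_j$ for $j<n$. If $G=0$, and extension by zero is left
implicit, the equation $u=v-w$ becomes
\[
u_n=U\Big(v_n-\sum_{j<n}R_jv_j\Big),\qquad u_j=v_j+R_j(v_n-u_n)\quad(j<n).
\]
This is the periodic counterpart of the formula in \cite{Ukai}.
\end{rem}

The steady-state problem is classical, and in \cite{CK} its solution is quoted
from \cite[Theorem IV.3.2]{Galdi}. We can instead deduce what we need from
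Theorem~\ref{ThmOsc}, by the familiar device of sending a resolvent parameter to
zero.

\begin{prop}\label{PropSteady}
Let $f,g,H,G$ be independent of time and satisfy \eqref{Data}. Then
\eqref{Stokes} has a time-independent solution
$(u,p)\in\dot W^{2,q}(\hs)^n\times\dot W^{1,q}(\hs)$ with
\[
\norm{\nabla^2u}_q+\norm{\nabla p}_q\leq cK_0,\qquad
K_0\coloneqq\norm f_q+\norm{\nabla g}_q+\norm{\nabla^2H}_q.
\]
Every solution in this class with zero data has $\nabla p=0$ and $u=(ax_n,0)$
for a constant vector~$a$.
\end{prop}

\begin{proof}
For $0<\eps<1$, apply Theorem~\ref{ThmOsc} with period $2\pi/\eps$ to the data
$e^{i\eps t}(f,g,H,G)$. Multiply the solution by $e^{-i\eps t}$ and average in
time. This gives $u_\eps\in W^{2,q}(\hs)^n$ and $p_\eps$ with
\begin{gather*}
i\eps u_\eps-\Delta u_\eps+\nabla p_\eps=f,\qquad\Div u_\eps=g,\qquad
u_\eps|_{x_n=0}=h,\\
\eps\norm{u_\eps}_q+\norm{\nabla^2u_\eps}_q+\norm{\nabla p_\eps}_q
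\leq c\big(K_0+\eps\norm G_q+\eps\norm H_q\big).
\end{gather*}
Let $a_\eps$ be the mean over $D_1$ of the first $n-1$ components of
$\partial_nu_\eps$, and put $\tilde u_\eps\coloneqq u_\eps-(a_\eps x_n,0)$. This
field has the same trace, divergence and second derivatives as $u_\eps$, and the
corresponding mean is zero. An affine field vanishes if its trace, its divergence
and this mean vanish. By Poincar\'e's inequality, $\tilde u_\eps$ is therefore
bounded in $W^{2,q}(D_r)$ for every $r\geq1$. Likewise, $p_\eps$ is bounded in
$W^{1,q}(D_r)$. Along a sequence $\eps\to0$, the pair $(\tilde u_\eps,p_\eps)$
converges weakly in all these spaces to some $(u,p)$, and $\eps u_\eps$ converges
weakly in $L^q(\hs)^n$. The latter limit is affine, because
$\eps\nabla^2u_\eps\to0$, and so it is zero. Hence $(u,p)$ is a solution. The
estimate follows from weak lower semicontinuity.

Now let $(u,p)$ be a solution with zero data, and let $\tau$ be translation by
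the tangential vector $e_1$. The second difference $y\coloneqq(\tau-I)^2u$ is an
average of translates of $\partial_1^2u$. Thus $y$ and $\nabla^2y$ lie in $L^q$,
and $y\in W^{2,q}(\hs)^n$. The pair $e^{i\eps t}\big(y,(\tau-I)^2p\big)$ solves
\eqref{Stokes} with period $2\pi/\eps$, force $i\eps e^{i\eps t}y$, and $g=0$,
$h=0$. By the uniqueness and the estimate in Theorem~\ref{ThmOsc},
$\norm{\nabla^2y}_q\leq c\eps\norm y_q$ for all $\eps>0$. Hence
$(\tau-I)^2\nabla^2u=0$. Since $\tau-I$ is injective on $L^q(\hs)$, the field $u$
is affine. The conditions $u|_{x_n=0}=0$ and $\Div u=0$ leave only $u=(ax_n,0)$,
and then $\nabla p=\Delta u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Apply Theorem~\ref{ThmOsc} to $\Po f$ and $\Po g$ with
\[
H=\Po J\Po h,\qquad G=B(\Po g,\Po h_n).
\]
By (T1) and Lemma~\ref{LemB}, these data satisfy \eqref{Data}, and
\[
[H]+\norm{\pt G}_q\leq C\big(\norm{\Po h}_Y+\norm{\Po g}_Z+\norm{\Po h_n}_N\big).
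\]
Since $[\,\cdot\,]$ is an equivalent norm on $X_\bot$, the resulting solution
obeys \eqref{MainOsc}. Next apply Proposition~\ref{PropSteady} to $\Ps f$ and
$\Ps g$ with
\[
H=\Ps J\Ps h,\qquad G=B(\Ps g,\Ps h_n).
\]
As $\Ps h$ does not depend on time,
$\norm{\nabla^2H}_q\leq C\norm{\Ps h}_Y\leq C\norm{\Ps h}_{W^{2-1/q,q}}$, so this
solution obeys \eqref{MainSteady}. The sum of the two solutions solves
\eqref{Stokes} and lies in the class \eqref{Class}.

Finally, consider the difference of two solutions in that class. The purely
oscillatory part of its velocity vanishes by Theorem~\ref{ThmOsc}, and the
steady-state part equals $(ax_n,0)$ by Proposition~\ref{PropSteady}. Its pressure
has gradient zero and is therefore a function of time.
\end{proof}

\end{document}
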